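\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Uniformly continuous semigroups beyond prequojections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a property (P) of Fr\'echet spaces which forces every uniformly continuous semigroup to have a continuous generator $A$ and to be given by the series $\exp(tA)$, and we characterize these generators by a sharp growth condition. This extends a theorem of Frerick, Jord\'a, Kalmes, and Wengenroth from prequojections to a class which also contains all spaces of Moscatelli type and spaces like $\CC(\R)\cap L^1(\R)$. For two classes of K\"othe spaces we prove that (P) is also necessary. In particular, complemented nuclear K\"othe subspaces are not the only source of discontinuous generators.
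\end{abstract}

\maketitle

\section{Introduction}

In \cite{FJKW} Frerick, Jord\'a, Kalmes, and Wengenroth proved that every quojection $X$, that is, every projective limit of a sequence of Banach spaces with surjective linking maps, has the following two properties.
\begin{enumerate}
\item[(G)] The generator of each uniformly continuous semigroup on $X$ belongs to $L(X)$.
\item[(E)] Each strongly continuous semigroup on $X$ with a generator $A\in L(X)$ satisfies $T_tx=\exp(tA)x=\sum_{k=0}^\infty \frac{t^k}{k!}A^kx$ for all $x\in X$ and $t\ge0$.
\end{enumerate}
This improved work of Albanese, Bonet, and Ricker \cite{ABR}. The generators are characterized in \cite{FJKW} as well, and it is noted there that the results carry over to prequojections, the Fr\'echet spaces whose bidual is a quojection. Goli\'nska and Wegner \cite{GW} later gave growth conditions on a single operator which guarantee the series representation, but we know of no larger class of Fr\'echet spaces for which (G) has been established. On the negative side, (G) fails if $X$ has a complemented nuclear K\"othe subspace, that is, an infinite dimensional complemented nuclear subspace with a basis and a continuous norm \cite[proposition 3.2]{ABR}.

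These results suggest two descriptions of the spaces with (G): they might be the prequojections, or the spaces without complemented nuclear K\"othe subspaces. We will see that both are wrong, already for K\"othe spaces with a continuous norm.

\medskip

All spaces are Fr\'echet spaces over $\K=\R$ or $\mathbb C$. A semigroup $(T_t)_{t\ge0}$ in $L(X)$ is strongly continuous if its orbits are continuous, and uniformly continuous if, in addition, $T_t\to\id$ uniformly on bounded sets as $t\to0$. We use the following standard facts about strongly continuous semigroups, see \cite{Komura}. The set $\{T_t:t\le t_0\}$ is equicontinuous for each $t_0$, and the generator is closed, is densely defined, and determines the semigroup.

\begin{example}\label{gamma}
Fix $1\le q<\infty$ for the rest of the paper. The K\"othe--Grothendieck space $\Gamma$ consists of all scalar families $x=(x_{ij})_{i\ge1,\,j\ge2}$ with
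\[
\|x\|_n=\Big(\sum_{i\le n}\sum_j|jx_{ij}|^q+\sum_{i>n}\sum_j|x_{ij}|^q\Big)^{1/q}<\infty\quad\text{for all }n\in\N_0.
\]
For $q=2$ it is reflexive and not normable, and it has a continuous norm. It is therefore not a prequojection. On the other hand, it is of Moscatelli type, and Albanese \cite{Albanese} proved that complemented Montel subspaces of such spaces are finite dimensional or isomorphic to $\K^\N$. Hence neither of the results above applies to $\Gamma$.
\end{example}

In section 2 we prove (G) and (E) under a condition (P) which holds for all prequojections and for $\Gamma$. In sections 3 and 4 we construct counterexamples of a new kind. They show that (P) is equivalent to (G) for countable powers of K\"othe spaces and for a family of K\"othe spaces with continuous norm.

\section{Semigroups on spaces with property (P)}

Let $\|\cdot\|_0\le\|\cdot\|_1\le\dots$ be a fundamental sequence of seminorms of $X$ with closed unit balls $U_n$. For an operator $S$ and a functional $f$ we write
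\[
\|S\|_{m,n}=\sup_{x\in U_m}\|Sx\|_n\quad\text{and}\quad\|f\|_n^*=\sup_{x\in U_n}|f(x)|,
\]
allowing the value $\infty$. We say that $X$ has \emph{property} (P) if there is a continuous seminorm $p$ such that for every $n$ there are $m$, $C>0$, and a bounded set $B\subseteq X$ with
\[
\inf_{y\in B}\|x-y\|_n\le C\,p(x)\quad\text{for all }x\in U_m. \tag{P}
\]
This does not depend on the fundamental sequence, and $m$ may always be increased. After doubling $C$ we obtain, for all $a,b>0$,
\begin{equation}\label{dec}
\|x\|_m\le a,\ p(x)\le b\quad\Longrightarrow\quad x=y+z\ \text{ with }y\in aB\text{ and }\|z\|_n\le Cb.
\end{equation}

Prequojections have (P) with $p=0$. Indeed, the strong dual of a prequojection is a strict (LB)-space, see \cite{MM}. The polar of $U_n$ thus lies in a Banach step which carries the strong topology and has an equicontinuous unit ball. This gives $m$ and an absolutely convex bounded set $B$ with $\|f\|_m^*\le\sup_B|f|$ whenever $\|f\|_n^*<\infty$. By the Hahn--Banach theorem, $U_m$ is contained in the $\|\cdot\|_n$-closure of $B$.

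A non-zero $p$ allows us to add a global condition to local ones. For an open set $\Omega\subseteq\R^d$ and $r,s\in\N_0$, the space $\CC^r(\Omega)\cap W^{s,q}(\Omega)$ has (P). Here $p$ is the Sobolev norm and $y=\chi x$, where $\chi$ is a test function equal to $1$ near the compact set which occurs in $\|\cdot\|_n$. The same argument applies to $L^u_{loc}(\Omega)\cap L^q(\Omega)$ for $1\le u\le\infty$. The spaces of Moscatelli type of Bonet and Dierolf \cite{BD} are
\[
\Big\{(x_i)\in\prod_{i\in\N}Y_i:\ (\|\iota_ix_i\|)_i\in L\Big\},
\]
where $\iota_i:Y_i\to Z_i$ are operators between Banach spaces and $L$ is a normal Banach sequence space. They have (P) with $p(x)=\|(\|\iota_ix_i\|)_i\|_L$ and $y=(x_1,\dots,x_n,0,\dots)$.

The following theorem therefore extends \cite[theorem 2]{FJKW}. The proof given there rests on the stability of surjections between Banach spaces, which is no longer available. We use instead the identity behind the classical zero--one law for semigroups, an interpolation argument, and a dyadic summation as in Marchaud's inequality. The sufficiency in (2) is a special case of the generation theorem in \cite{GW}.

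\begin{theorem}\label{main}
Let $X$ be a Fr\'echet space with property {\rm(P)}.
\begin{enumerate}[(1)]
\item The generator $A$ of every uniformly continuous semigroup $T$ on $X$ belongs to $L(X)$, and
\[
T_t=\sum_{k=0}^\infty\frac{t^k}{k!}A^k\qquad(t\ge0),
\]
where the series converges absolutely and uniformly on bounded sets.
\item An operator $A\in L(X)$ is the generator of a strongly continuous semigroup if and only if
\begin{equation}\label{growth}
\forall\,n\in\N_0,\ \delta>0\ \ \exists\,m,C\ \ \forall\,k\in\N_0:\quad\|A^k\|_{m,n}\le C\,(k!)^\delta.
\end{equation}
In this case the semigroup extends to a uniformly continuous group.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $p\le\|\cdot\|_0$. Let $T$ be uniformly continuous. For $0<t\le1$ we put $W_t=T_t-\id$ and $D_t=W_t/t$, so that
\begin{equation}\label{double}
W_{2t}=2W_t+W_t^2\qquad(t\le 1/2).
\end{equation}

\emph{Step 1. For every $n$ there is $l$ with $\|W_t\|_{l,n}\to0$ as $t\to0$.}

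For each $i$ we choose $i'$ with $\sup_t\|W_t\|_{i',i}<\infty$ and apply \eqref{dec} for the index $i'$. As $W_t\to0$ uniformly on bounded sets, we get $m_i$, $c_i>0$, and functions $\varepsilon_i(t)\to0$ such that
\[
\|W_tx\|_i\le c_i\,p(x)+\varepsilon_i(t)\|x\|_{m_i}\quad\text{for all }x\in X.
\]
Fix $n$. There is $s\in\N$ such that $\|W_tv\|_n\le1/4$ whenever $t\le1/s$ and $\|v\|_i\le c_i$ for all $i\le s$. Otherwise, counterexamples $v_s$ for $s\in\N$ would form a bounded set on which $W_t$ does not tend to $0$ uniformly. Hence $\|W_tv\|_n\le\frac14\max_{i\le s}\|v\|_i/c_i$ for all $v\in X$ and $t\le1/s$. For $v=W_tx$ this gives some $m\ge n$ and $\varepsilon(t)\to0$ with
\begin{equation}\label{square}
\|W_t^2x\|_n\le\tfrac14\|x\|_n+\varepsilon(t)\|x\|_m\qquad(x\in X,\ t\le1/s).
\end{equation}
Take $l$ such that $\|W_t\|_{l,m}$ and $\|W_t^2\|_{l,m}$ are bounded in $t$, and put $\alpha_j=\limsup_{t\to0}\|W_t^j\|_{l,n}$. Then $\alpha_1$ and $\alpha_2$ are finite. Applying \eqref{square} to $W_tx$ and to $W_t^2x$ yields $\alpha_3\le\alpha_1/4$ and $\alpha_4\le\alpha_2/4$. From \eqref{double} we get $2\alpha_1\le\alpha_1+\alpha_2$, that is, $\alpha_1\le\alpha_2$. The square of \eqref{double} now gives
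\[
4\alpha_2\le\alpha_2+4\alpha_3+\alpha_4\le\tfrac94\alpha_2.
\]
Thus $\alpha_2=0$ and $\alpha_1=0$.

\medskip
\emph{Step 2. The set $\{D_t:0<t\le1\}$ is equicontinuous, and $A\in L(X)$.}

Given $n$, we take $l$ from step 1, then $m\ge n$, $C$, and $B$ from \eqref{dec} for the index $l$, and finally $k$ with $\|W_t\|_{k,m}\to0$. The function $N(t)=\|W_t\|_{k,n}$ is bounded near $0$. For $x\in U_k$ and small $t$ we can decompose $W_tx=y+z$ according to \eqref{dec}, with any $a>\|W_t\|_{k,m}$ and $b>N(t)$. Applying $W_t$ to both summands we obtain
\[
\|W_t^2\|_{k,n}\le\Big(\|W_t\|_{k,m}\sup_{y\in B}\|y\|_k+C\|W_t\|_{l,n}\Big)N(t).
\]
The bracket tends to $0$. By \eqref{double} we thus have $N(t)\le2^{-3/4}N(2t)$ for small $t$, and hence $N(t)=O(t^{3/4})$.

Using this twice, we find for every $n$ some $k$ with $\|W_t^2\|_{k,n}=O(t^{3/2})$. Since $D_{2t}-D_t=W_t^2/(2t)$, this means $\|D_{2t}-D_t\|_{k,n}=O(t^{1/2})$. The operators $D_t$ with $\tau\le t\le1$ are equicontinuous for each $\tau>0$, so summation over $t,2t,4t,\dots$ shows that the whole family is equicontinuous. It converges pointwise on the dense subspace $D(A)$ and therefore on $X$. Hence $A\in L(X)$, and $D_t^jx\to A^jx$ for all $j$ and $x$.

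\medskip
\emph{Step 3. For all $\theta>0$ and $n$ there are $m$ and $K\ge1$ with}
\begin{equation}\label{theta}
\|D_t^k\|_{m,n}\le K(Kt^{-\theta})^k\quad\text{for }0<t\le1\text{ and }0\le k\le1/t.
\end{equation}

For $\theta=1$ this follows from $W_t^k=\sum_j\binom kj(-1)^{k-j}T_{jt}$. It is thus enough to assume the statement for some $\theta$ and all $n$, and to deduce it for $\theta/2$.

Fix $n$ and let $n'$ be an index given by \eqref{theta} for $n$. Choose $l\ge n'$ with $\sup_t\|D_t\|_{l,n'}<\infty$, then $m\ge n$, $C$, and $B$ from \eqref{dec} for the index $l$, and let $m'$ be an index given by \eqref{theta} for $m$. Let $K$ be the larger of the two constants from \eqref{theta}. We fix $t$, write $D=D_t$ and $\rho=Kt^{-\theta}$, and define seminorms
\[
\varphi_j(x)=\max_{0\le i\le j}\rho^{-i}\|D^ix\|_n,\qquad\psi_j(x)=\max_{0\le i\le j}\rho^{-i}\|D^ix\|_m\qquad(0\le j\le1/t).
\]
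They satisfy $\|\cdot\|_n\le\varphi_j\le K\|\cdot\|_{n'}$ and $\|\cdot\|_m\le\psi_j\le K\|\cdot\|_{m'}$. Moreover, $\varphi_{j-1}(Dx)\le\rho\varphi_j(x)$ and $\psi_{j-1}(Dx)\le\rho\psi_j(x)$.

Let $j\ge1$, $\psi_j(x)\le a$, and $\varphi_j(x)\le b$ with $a,b>0$. By \eqref{dec} we have $x=y+z$ with $y\in aB$ and $\|z\|_l\le Cb$. By the choice of $l$ and the boundedness of $B\cup\bigcup_tD_t(B)$ there is $M$, independent of $t,j,x,a,b$, such that
\[
\varphi_j(z)\le Mb,\quad\varphi_{j-1}(Dz)\le Mb,\quad\psi_j(y)\le Ma,\quad\psi_{j-1}(Dy)\le Ma.
\]
Writing $y=x-z$ and $z=x-y$ we also get
\[
\varphi_{j-1}(Dy)\le\rho(1+M)b,\qquad\psi_{j-1}(Dz)\le\rho(1+M)a.
\]
Thus $Dx$ is a sum of two vectors, and for each of them the product of the bounds for $\varphi_{j-1}$ and $\psi_{j-1}$ is at most $\rho(1+M)^2ab$. Induction on $j$ now shows that $\psi_j(x)\le a$ and $\varphi_j(x)\le b$ imply
\[
\|D^jx\|_n\le\big(2(1+M)\sqrt\rho\,\big)^j\sqrt{ab}.
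\]
The case $j=0$ holds because $\|x\|_n\le\min\{a,b\}$. For $x\in U_{\max\{n',m'\}}$ we can take $a=b=K$, and this is \eqref{theta} for $\theta/2$.

\medskip
\emph{Step 4. The generator satisfies \eqref{growth}.}

Let $n$ and $\delta$ be given, put $\theta=\min\{\delta/2,1/4\}$, and take $m$ and $K$ from \eqref{theta}. For $k\ge1$ let $F(w)=w^k+\dots$ be the Taylor polynomial of order $2k-1$ of $(\log(1+w))^k$. By Cauchy's estimate on $|w|=1/2$, the moduli of its coefficients have sum at most $4^k$. Since $\log(1+2w+w^2)=2\log(1+w)$, the polynomial
\[
R(w)=2^{-k}F(2w+w^2)-F(w)
\]
contains only powers $w^j$ with $2k\le j<4k$. The moduli of its coefficients have sum at most $18^k+4^k\le22^k$.

The operators $\Lambda_t=t^{-k}F(W_t)$ converge pointwise to $A^k$ by step 2, and \eqref{double} gives $\Lambda_{2t}-\Lambda_t=t^{-k}R(W_t)$. For $t\le t_0=1/(4k)$ and $j\le4k$ we have $\|W_t^j\|_{m,n}\le K^{5k}t^{(1-\theta)j}$ by \eqref{theta}. Therefore
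\[
\|\Lambda_{t_0}\|_{m,n}\le(4K^5)^k(4k)^{\theta k},\qquad\|\Lambda_{2t}-\Lambda_t\|_{m,n}\le(22K^5)^kt^{(1-2\theta)k}\le(22K^5)^k\sqrt t.
\]
Summing over $t=2^{-i}t_0$ we get $\|A^k\|_{m,n}\le C_1^kk^{\theta k}$ with $C_1$ independent of $k$. As $k^k\le e^kk!$ and $\theta<\delta$, this implies \eqref{growth}.

\medskip
To finish the proof, let $A\in L(X)$ satisfy \eqref{growth}. Taking $\delta=1/2$ we find for every $n$ some $m$ such that $\sum_k|t|^k\|A^k\|_{m,n}/k!<\infty$ for all $t\in\R$. Multiplication and termwise differentiation of the series show that $\exp(tA)$ is a uniformly continuous group with generator $A$. Since a semigroup is determined by its generator, this proves (1) and the sufficiency in (2).

If $A\in L(X)$ generates a strongly continuous semigroup, then $\{D_t:0<t\le1\}$ is equicontinuous by the Banach--Steinhaus theorem. As observed in \cite{FJKW}, the semigroup is then uniformly continuous, and step 4 applies.
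\end{proof}

For $p=0$ the argument of \cite{FJKW} simplifies condition \eqref{growth}. Suppose only that $\|A^k\|_{l,n}<\infty$ for some $l$ and all $k$, and take $m\ge l$ and $B$ from (P) for the index $l$. Then
\[
\|A^{k+1}\|_{m,n}\le\sup_{y\in B}\|A^kAy\|_n\le\lambda\|A^k\|_{m,n}\quad\text{with }\lambda=\sup_{y\in B}\|Ay\|_m,
\]
so that $\|A^k\|_{m,n}=O(\lambda^k)$. If $X$ is a quojection and the seminorms come from a surjective spectrum, then $\|A^k\|_{l,n}<\infty$ just means that $A^k$ maps the kernel of $\|\cdot\|_l$ into that of $\|\cdot\|_n$. We thus recover both parts of \cite[theorem 2]{FJKW}. For general spaces with (P), the growth condition cannot be improved.

\begin{example}
Let $e_{ij}$ be the unit vectors of $\Gamma$. For each integer $\tau\ge2$ we order the pairs $(i,j)$ with $i\ge1$ and $\tau!\le j<\tau!+\tau$ lexicographically. Let $A$ map each unit vector in such a chain to its predecessor. The first vector of each chain and all remaining unit vectors are mapped to $0$.

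Let $m>n$ and $A^ke_{ij}=e_{i'j'}$. Then $\|e_{i'j'}\|_n\le2\|e_{ij}\|_m$ unless $i'\le n$ and $i>m$. In that case $k\ge(m-n)\tau$ and $\|e_{i'j'}\|_n\le2\,\tau!$. Hence $\|A^k\|_{m,n}\le2(k!)^{1/(m-n)}$, and $A$ is a generator. On the other hand, $A^{m\tau}e_{m+1,\tau!}=e_{1,\tau!}$ shows $\|A^{m\tau}\|_{m,1}\ge\tau!$, so that
\[
\limsup_{k\to\infty}\frac{\log\|A^k\|_{m,1}}{\log k!}\ge\frac1m\quad\text{for every }m\ge1.
\]
The bounds in \eqref{growth} can thus not be replaced by $\lambda^k$, nor by any sequence $M_k\ge1$ with $\log M_k=o(\log k!)$.
\end{example}

The linear dependence on $p(x)$ in (P) is sharp, too. On the space $s$ of rapidly decreasing sequences we have $\|x\|_n\le\|x\|_0^{1-n/m}$ for $x\in U_m$ and $m>n$. So, for every $\theta\in(0,1)$, this nuclear K\"othe space satisfies (P) with $p(x)^\theta$ in place of $p(x)$, and it fails (G).

\section{Semigroups on countable products}

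Countable products of quojections are quojections. We now show that (G) and (E) have no such stability. Recall from \cite[\S26]{MV} that a Fr\'echet space is quasinormable if and only if
\begin{equation}\label{qn}
\forall\,n\ \ \exists\,m\ \ \forall\,k,\ \varepsilon>0\ \ \exists\,s>0:\quad U_m\subseteq sU_k+\varepsilon U_n.
\end{equation}
Unit vectors and narrow spikes, respectively, show that $\Gamma$ and $\CC(\R)\cap L^1(\R)$ are not quasinormable.

\begin{theorem}\label{products}
If infinitely many factors of a countable product of Fr\'echet spaces are not quasinormable, then the product satisfies neither {\rm(G)} nor {\rm(E)}.
\end{theorem}

As in \cite{ABR}, the semigroups will be diagonal with respect to a sequence of projections. The following two lemmas produce these projections.

\begin{lemma}\label{pairs}
A Fr\'echet space which is not quasinormable has a fundamental sequence of seminorms and constants $c_i$ with the following property. For all $i\in\N_0$ and $\delta>0$, every finite biorthogonal system with $\|\cdot\|_0$-continuous functionals can be enlarged by a pair $(x,f)$ with
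\[
\|x\|_i\le1,\qquad\|f\|_0^*\le c_i,\qquad\|f\|_{i+1}^*\le\delta.
\]
\end{lemma}

\begin{proof}
By the negation of \eqref{qn} we can pass to a subsequence of the seminorms such that for each $i$ there is $\varepsilon>0$ with $U_i\not\subseteq sU_{i+1}+\varepsilon U_0$ for all $s\in\N$. The Hahn--Banach theorem gives $x_s\in U_i$ and functionals $f_s$ with $f_s(x_s)=1$, $\|f_s\|_0^*\le1/\varepsilon$, and $\|f_s\|_{i+1}^*\le1/s$.

Let $\Pi$ be the finite rank projection defined by the given system. As $(\Pi x_s)$ is bounded, there is $s_0$ with $\|\Pi(x_s-x_{s_0})\|_i\le1$ for infinitely many $s$. For these $s$ we put
\[
x=\tfrac13(\id-\Pi)(x_s-x_{s_0})\in U_i\quad\text{and}\quad g=f_s\circ(\id-\Pi).
\]
Since $f_s\to0$ pointwise, we have $\|f_s\circ\Pi\|_0^*\to0$ and $g(x)\to1/3$. For large $s$, the pair $(x,g/g(x))$ has the required properties with $c_i=4/\varepsilon$.
\end{proof}

Let $Z_r$, $r\in\N_0$, be Fr\'echet spaces with seminorms as in lemma \ref{pairs}. We endow $Z=\prod_rZ_r$ with the seminorms $\|z\|_n=\max_{r\le n}\|z_r\|_n$.

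\begin{lemma}\label{projections}
There are $d_k\in\N$, numbers $0<\gamma_k\le4^{-k}/(2d_k+2)!$, finite rank projections $Q_k\in L(Z)$, and vectors $z^k\in Z_1\subseteq Z$ for $k\in\N$ such that
\begin{enumerate}[(a)]
\item $Q_lQ_k=0$ and $Q_lz^k=0$ for $l\ne k$,
\item $\|Q_k\|_{2n+1,n}\le2\gamma_k$ for $k\ge2n+1$,
\item $\|z^k\|_k\le1$ and $\|Q_kz^k\|_0\ge\gamma_k^{d_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $k=1,2,\dots$ in turn. At stage $k$ we consider the words $w$ of length $|w|\le k$ over the alphabet $\{0,\dots,k\}$. They are ordered lexicographically, each word preceding its extensions. For $\gamma>0$ put
\[
L_k=\gamma^{-3}\quad\text{and}\quad L_r=\gamma^{-3}L_{r+1}^k\quad(1\le r<k).
\]
Then $\gamma L_1^{-k-1}=\gamma^{d_k}$ with an integer $d_k$ which depends only on $k$. We fix $\gamma=\gamma_k\le4^{-k}/(2d_k+2)!$ such that $1/\gamma$ exceeds the number of words and the constants $c_0,\dots,c_k$ of the spaces $Z_0,\dots,Z_k$.

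Following the order of the words, we choose $x_w\in Z_{|w|}$ and $f_w\in Z_{|w|}'$ with $f_w(x_w)=1$. Each pair is biorthogonal to all pairs chosen before in the same factor, including those of earlier stages. For the empty word we require $\|x_\emptyset\|_k\le1$ and $\|f_\emptyset\|_0^*\le1/\gamma$, so that $\|x_\emptyset\|_0\ge\gamma$. For a word $wi$ of length $r$ with last letter $i$ we put $\ell_{wi}=L_r^{i+1}\|x_w\|_i>0$. Lemma \ref{pairs} and rescaling give a pair with
\[
\|x_{wi}\|_i\le\ell_{wi},\qquad\|f_{wi}\|_0^*\le\frac1{\gamma\ell_{wi}},\qquad\|f_{wi}\|_{i+1}^*\le\delta_{wi}.
\]
Here $\delta_{wi}>0$ is taken so small that $\delta_{wi}\|x_v\|_k\le\gamma^2$ for all words $v$ preceding $wi$ and, if $r<k$, also $\delta_{wi}(L_rL_{r+1})^{k+1}\|x_w\|_k\le\gamma^2$.

Put $i'=i-1$ for $i\ge1$ and $0'=k$. We claim that for $n\le k$
\begin{equation}\label{edges}
\|f_{wi}\|_n^*\|x_w\|_n\le\gamma^2\quad\text{and, if }r<k,\quad\|f_{wi}\|_{n+1}^*\|x_{wi'i'}\|_n\le\gamma^2.
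\end{equation}
The first inequality holds for $n>i$ by the choice of $\delta_{wi}$, and for $n\le i$ because $1/(\gamma L_r)\le\gamma^2$. For the second one we use
\[
\|x_{wi'i'}\|_{i'}\le L_{r+1}^{i'+1}\|x_{wi'}\|_{i'}\le(L_rL_{r+1})^{i'+1}\|x_w\|_{i'}.
\]
If $i=0$, the claim follows from the second condition on $\delta_{wi}$. If $1\le i\le n$, it follows from the first one because $wi'i'$ precedes $wi$. If $n<i$, the product is at most $L_{r+1}^i/(\gamma L_r)\le\gamma^2$.

We now define $P_r:Z_{r+1}\to Z_r$ for $0\le r<k$, $Y_r:Z_r\to Z_{r+1}$ for $1\le r<k$, and a projection $\Pi$ on $Z_k$ by
\[
P_r=\sum_{|w|=r}\sum_{i=0}^kf_{wi}(\cdot)\,x_w,\qquad Y_r=\sum_{|w|=r-1}\sum_{i=0}^kf_{wi}(\cdot)\,x_{wi'i'},\qquad\Pi=\sum_{|w|=k}f_w(\cdot)\,x_w.
\]
By \eqref{edges} we have $\|P_r\|_{n,n}\le\gamma$ and $\|Y_r\|_{n+1,n}\le\gamma$ for $n\le k$. Biorthogonality gives
\begin{equation}\label{ML}
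P_{r-1}P_rY_r=P_{r-1}\quad\text{and}\quad P_{k-1}\Pi=P_{k-1}.
\end{equation}
The first relation is a split Mittag-Leffler condition. Relations of this kind are used in algebra to construct projective modules, see \cite{Whitehead}.

For $z\in Z$ we put $v_1=z_1$ and $v_{r+1}=z_{r+1}+Y_r(v_r-P_rz_{r+1})$ for $1\le r<k$, and we define
\[
Q_kz=(P_0v_1,\dots,P_{k-1}v_k,\Pi v_k,0,0,\dots).
\]
By \eqref{ML} we have $P_{r-1}P_rv_{r+1}=P_{r-1}v_r$, and $Q_k$ maps into
\[
\{z\in Z:\ z_r=P_rz_{r+1}\text{ for }r<k,\ \ z_k=\Pi z_k,\ \ z_r=0\text{ for }r>k\}.
\]
On this subspace $v_r=z_r$ for all $r$, so that $Q_k$ is a projection onto it. The components of $Q_kz$ are combinations of the vectors $x_w$ of stage $k$, and $Q_kz=0$ if $f_w(z_{|w|})=0$ for all functionals of stage $k$. Hence $Q_lQ_k=0$ for $l\ne k$.

Since $\gamma\le1/4$, induction on $r$ gives $\|v_{r+1}\|_n\le2\max_{s\le r+1}\|z_s\|_{n+r}$ for $r<k$ and $n+r\le k$. This proves (b). Finally, let $z^k=L_1^{-k-1}x_w\in Z_1$, where $w$ consists of the single letter $k$. Then $\|z^k\|_k\le1$, we have $Q_lz^k=0$ for $l\ne k$, and the component of $Q_kz^k$ in $Z_0$ is $L_1^{-k-1}x_\emptyset$. This proves (a) and (c).
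\end{proof}

\begin{proof}[Proof of theorem \ref{products}]
A semigroup on a complemented subspace can be extended by the identity on a complement, so it is enough to consider $Z$. For any numbers $\lambda_k>0$ the series
\[
T_t=\id+\sum_{k=1}^\infty(e^{-\lambda_kt}-1)Q_k
\]
converges uniformly on bounded sets and uniformly in $t\ge0$ by lemma \ref{projections}(b). By (a) it defines an equicontinuous, uniformly continuous semigroup, whose generator satisfies $A^\nu z^k=(-\lambda_k)^\nu Q_kz^k$ for $\nu\ge1$. By (c) the sequence $(z^k)$ is bounded and
\begin{equation}\label{lower}
\|A^\nu z^k\|_0\ge\lambda_k^\nu\gamma_k^{d_k}.
\end{equation}
For $\lambda_k=\gamma_k^{-d_k-1}$ the sequence $(Az^k)$ is unbounded, so (G) fails.

For $\lambda_k=\gamma_k^{-1/2}$ we have $\sum_k\lambda_k\gamma_k<\infty$, and hence $A=-\sum_k\lambda_kQ_k\in L(Z)$. With $\nu=2d_k+2$, inequality \eqref{lower} gives $\|A^\nu z^k\|_0\ge4^k\nu!$. The operators $A^\nu/\nu!$ are thus not equicontinuous. By the Banach--Steinhaus theorem, the series $\exp(A)z$ diverges for some $z$, so (E) fails.
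\end{proof}

For a K\"othe matrix $a=(a_n)_{n\ge0}$ on a countable set, let $\lambda^q(a)$ be the echelon space with the seminorms $\|x\|_n=\|a_nx\|_{\ell^q}$.

\begin{corollary}\label{powers}
For $X=\lambda^q(a)$, the power $X^\N$ satisfies {\rm(G)} if and only if it has {\rm(P)}, and this happens if and only if $X$ is a quojection.
\end{corollary}

\begin{proof}
By theorems \ref{main} and \ref{products} it remains to disprove (G) for a quasinormable $X$ which is not a quojection. If the sectional subspaces over all sets $\{a_n>0\}$ were normable, $X$ would be a product of Banach spaces. Passing to one of them and renumbering, we may thus assume that $a_0>0$ and that $X$ is quasinormable but not normable.

Take $m=m(n)$ from \eqref{qn}. Applied to multiples of unit vectors, \eqref{qn} gives $1/a_m\le s/a_k+\varepsilon/a_n$. With $\varepsilon=1/(2C)$ we see that the sectional subspace over $\{a_{m(n)}\le Ca_n\}$ is normable for every $C$. A finite union of such sets therefore has infinite complement, and there are distinct indices $j_k$ with $a_{m(n)}(j_k)>2^ka_n(j_k)$ for all $n\le k$. The projections $Q_k$ onto these coordinates satisfy $\|Q_k\|_{m(n),n}\le2^{-k}$ for $k\ge n$. The series in the proof of theorem \ref{products}, with $\lambda_k=k\,a_k(j_k)/a_0(j_k)$, defines a uniformly continuous semigroup with discontinuous generator.
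\end{proof}

\section{Semigroups on K\"othe spaces with a continuous norm}

Let $\FF$ be a non-empty family of finite subsets of $\N$ which is closed under taking subsets. Let $I$ be the set of all sequences $\mathbf j=(j_1,j_2,\dots)$ of positive integers with $\{i:j_i>1\}\in\FF$. We denote by $X_\FF$ the space $\lambda^q(a)$ on $I$ with
\[
a_0=1\quad\text{and}\quad a_n(\mathbf j)=j_1j_2\cdots j_n.
\]
Let $\FF_d$ be the family of all sets with at most $d$ elements. Then $X_{\FF_1}\cong\Gamma\times\K$. Among the spaces $X_\FF$, only the Banach spaces are quojections. The next theorem shows that theorem \ref{main} covers all of them for which (G) or (E) is true.

\begin{theorem}\label{koethe}
For $X_\FF$ the properties {\rm(P)}, {\rm(G)}, and {\rm(E)} are equivalent. They hold if and only if only finitely many integers belong to infinitely many members of $\FF$.
\end{theorem}

\begin{proof}
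Suppose that each $i>n_0$ belongs to only finitely many members, and put $p=\|\cdot\|_{n_0}$. For $n>n_0$ there is $m\ge n$ such that all members which meet $(n_0,n]$ are contained in $[1,m]$. Let $y$ be the restriction of $x$ to those $\mathbf j$ which have an entry $j_i>1$ with $n_0<i\le n$. Then $\|y\|_k\le\|x\|_m$ for all $k$ and $\|x-y\|_n\le p(x)$. This gives (P), and theorem \ref{main} gives (G) and (E).

Otherwise there are $\alpha_0<\alpha_1<\dots$ and $\alpha_r<\beta_{r,1}<\beta_{r,2}<\dots$ such that all $\{\alpha_r,\beta_{r,i}\}$ belong to $\FF$. We apply lemma \ref{projections} with $Z_r=\Gamma$ and write $\|\cdot\|_n^Z$ for the seminorms of $Z$. The vector $e_{i+1,j}\in\Gamma$ and its coordinate functional satisfy the inequalities of lemma \ref{pairs} with $c_i=1$ and $\delta=1/j$. We may therefore choose all $x_w$ and $f_w$ as multiples of unit vectors and coordinate functionals. Then $Q_k$ is a matrix indexed by a finite set $J_k$ of coordinates $(r,i,j)$ of $Z$, the vector $z^k$ is supported in $J_k$, and the sets $J_k$ are disjoint.

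Let $\lambda_k>0$ be given and put $\nu_k=2d_k+2$ and $N=N_k=2\nu_k\lceil e^{\lambda_k}\rceil$. Choose an integer $h=h_k\ge2$ such that the norm of $Q_k$ on $\ell^q(J_k)$ is at most $h\gamma_k$. With $(r,i,j)\in J_k$ and $1\le l\le N$ we associate the element of $I$ which has the entry $h^l$ at place $\alpha_r$, the entry $j$ at place $\beta_{r,i}$, and $1$ elsewhere. These elements are all distinct, also for different $k$. Let $E_k$ be the span of the corresponding unit vectors of $X_\FF$.

We identify $x\in E_k$ with a tuple $(x^1,\dots,x^N)$ of elements of $\K^{J_k}\subseteq Z$, where $x^l(r,i,j)$ is $h^l$ times the corresponding coordinate of $x$. The weight of $x^l(r,i,j)$ in $\|x\|_n$ is then
\[
h^{-l}\ \text{ for }n<\alpha_r,\qquad1\ \text{ for }\alpha_r\le n<\beta_{r,i},\qquad j\ \text{ for }n\ge\beta_{r,i}.
\]
Put $|x|_n=\big(\sum_l(\|x^l\|_n^Z)^q\big)^{1/q}$. Since $\alpha_r>r$ and $\beta_{r,i}>i$, we have
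\begin{equation}\label{compare}
\|x\|_n\le\|x\|_0+(n+1)|x|_n\quad\text{and}\quad|x|_n\le\|x\|_{\mu(n)}\qquad(x\in E_k),
\end{equation}
where $\mu(n)=\max_{r\le n}\beta_{r,n+1}$ does not depend on $k$.

On $E_k$ we consider the commuting operators
\[
\hat Q_kx=(Q_kx^1,\dots,Q_kx^N),\qquad S_kx=(0,x^1,\dots,x^{N-1}),\qquad H_k=\sum_{s=1}^{N-1}\frac{S_k^s}s,
\]
and we extend them by $0$ on the other coordinates of $X_\FF$. For $x\in E_k$ we have $|S_kx|_n\le|x|_n$ and $\|S_kx\|_0\le\|x\|_0/h$. The choice of $h$, lemma \ref{projections}(b), and \eqref{compare} thus give
\begin{equation}\label{small}
\|S_k^s\hat Q_k\|_{\mu(2n+1),n}\le(2n+3)\gamma_k\quad\text{for }s\ge1\text{ and }k\ge2n+1.
\end{equation}
As $S_k$ is nilpotent and $H_k=-\log(\id-S_k)$, we have $e^{-tH_k}-\id=\sum_{s\ge1}\binom ts(-S_k)^s$. The sums $\sum_{s\ge1}|\binom ts|$ are locally bounded for $t\ge0$. By \eqref{small}, the series
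\[
T_t=\id+\sum_{k=1}^\infty(e^{-tH_k}-\id)\hat Q_k
\]
therefore converges uniformly on bounded sets, locally uniformly in $t$. It defines a uniformly continuous semigroup whose generator $A$ equals $-H_k\hat Q_k$ on $E_k$ and vanishes on the remaining unit vectors.

The vectors $y^k=N^{-1/q}(z^k,\dots,z^k)\in E_k$ satisfy $\|y^k\|_0\le1$ and $|y^k|_k\le1$, so they form a bounded sequence by \eqref{compare}. Let $1\le\nu\le\nu_k$ and $l>N/2$. The $l$-th component of $H_k^\nu\hat Q_ky^k$ is $N^{-1/q}Q_kz^k$ multiplied by
\[
\sum_{\substack{s_1,\dots,s_\nu\ge1\\ s_1+\dots+s_\nu<l}}\frac1{s_1\cdots s_\nu}\ \ge\ \Big(\sum_{s=1}^{\lceil e^{\lambda_k}\rceil}\frac1s\Big)^\nu\ \ge\ \lambda_k^\nu.
\]
Hence $\|A^\nu y^k\|_{\mu(0)}\ge|A^\nu y^k|_0\ge\frac12\lambda_k^\nu\gamma_k^{d_k}$, which replaces \eqref{lower}.

For $\lambda_k=\gamma_k^{-d_k-1}$ the sequence $(Ay^k)$ is unbounded, so (G) fails. For $\lambda_k=\gamma_k^{-1/2}$ we have $\sum_k\gamma_k(1+\log N_k)<\infty$. By \eqref{small}, the series $-\sum_kH_k\hat Q_k$ then defines a continuous operator. It agrees with the closed operator $A$ on a dense subspace and hence everywhere. Since $\|A^{\nu_k}y^k\|_{\mu(0)}\ge\frac124^k\nu_k!$, property (E) fails as in the proof of theorem \ref{products}. By theorem \ref{main}, (P) fails as well.
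\end{proof}

We can now rule out both descriptions proposed in the introduction.

\begin{corollary}
Let $q=2$. The space $X_{\FF_1}$ satisfies {\rm(G)} and {\rm(E)} although it is not a prequojection. The space $X_{\FF_2}$ satisfies neither {\rm(G)} nor {\rm(E)} although it has no complemented nuclear K\"othe subspace.
\end{corollary}

\begin{proof}
In view of example \ref{gamma} and theorem \ref{koethe}, only the last assertion needs a proof. A basis $(x_k)$ of such a subspace would give rank one projections $R_k=f_k(\cdot)x_k$ on $X_{\FF_2}$ which are equicontinuous, tend to $0$ pointwise, and factor through the projection onto the subspace. As nuclear spaces are Schwartz spaces, for every $n$ there is $m$ with $\|R_k\|_{m,n}\to0$.

Choose $n_0<n_1<n_2<n_3$ with $\|R_k\|_{n_{s+1},n_s}\to0$ for $s=0,1,2$. Each member of $\FF_2$ misses one of the intervals $(n_s,n_{s+1}]$. Hence $\id=\Pi_0+\Pi_1+\Pi_2$ with coordinate projections satisfying $\|\Pi_sx\|_{n_{s+1}}\le\|x\|_{n_s}$. From $R_k\Pi_sx_k=f_k(\Pi_sx_k)x_k$ we get $|f_k(\Pi_sx_k)|\le\|R_k\|_{n_{s+1},n_s}\to0$. This contradicts $\sum_sf_k(\Pi_sx_k)=1$.
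\end{proof}

The necessity of (P) has been proved here only for the spaces in corollary \ref{powers} and theorem \ref{koethe}. We do not claim it in general, and an intrinsic description of all Fr\'echet spaces with (G) remains open.

\end{document}
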